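\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ccset}{\ensuremath{S_{\textsf{c}}}}

\title{Short proofs for universal convex coverings\\ under translation and discrete rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung, Yoon, Ahn and Tokuyama proved that the equilateral triangle of height $1$ has the least area among convex sets that cover every closed curve of length $2$ up to translation and rotation by $\pi$. We give a short, self-contained proof. The covering property follows from an identity for three numbers with sum zero. The area bound, for which they cite P\'al's solution of the convex Kakeya problem, follows from Heron's formula applied to a largest inscribed triangle. The method also gives short proofs of their covering theorems for closed curves under rotations by multiples of $\pi/2$ and of $2\pi/3$.
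\end{abstract}

\section{Introduction}
Let $G$ be a group of motions of the plane and let $S$ be a family of planar sets. A set $K$ is a \emph{$G$-covering} of $S$ if for each $\gamma\in S$ there is a $g\in G$ with $g\gamma\subseteq K$. We write $T$ for the group of translations, and $G_k$ for the group generated by $T$ and the rotation by $2\pi/k$. Our family is the set $\ccset$ of closed curves of length $2$. It includes every unit segment, traversed back and forth.

P\'al~\cite{Pal} solved the convex Kakeya problem by showing that the equilateral triangle of height $1$ has the least area among convex $T$-coverings of the unit segments. The corresponding question for $\ccset$ is Wetzel's problem; see Bezdek and Connelly~\cite{BC} and the recent account of Balitskiy, Mitrofanov and Polyanskii~\cite{BMP}, where it is listed as open. The main theorem of Jung, Yoon, Ahn and Tokuyama~\cite[Theorem~2]{JYAT} says that P\'al's triangle is optimal for $\ccset$ once $T$ is enlarged to $G_2$.

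Their proof has three steps. First, they unfold a circumscribed hexagon by five reflections to show that three widths of the curve have sum at most $2$. Next, they place the curve in the triangle by a case analysis on a circumscribed parallelogram. Finally, they cite P\'al's theorem for optimality.

The classical proof of P\'al's theorem~\cite{Pal,YB} is itself longer than the first two steps. It classifies the contact points of a largest inscribed disk, shows that the radius $r$ is at least $1/3$, attaches three caps to the disk, and minimizes the resulting area
\[
3r^2\Bigl(\frac{\pi}{3}-\arccos\frac{r}{1-r}\Bigr)+3r\sqrt{1-2r}.
\]
Lucardesi and Zucco~\cite{LZ} give a modern treatment.\footnote{They also point to two other proofs of P\'al's theorem, which we have not consulted. References to~\cite{JYAT} are to its arXiv text.} Another route is the theorem of Ahn et al.~\cite{Ahn} that every family of segments has a triangle as an optimal convex $T$-covering. That theorem rests on a reduction to trigonal disks due to Ohmann and Chakerian.

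In this paper, we replace all three steps. The first two become one computation in Section~\ref{sec:cover}, with no unfolding, no case analysis and no reduction to convex curves. If P\'al's theorem is taken as known, as in~\cite{JYAT}, that computation is the entire proof. In Section~\ref{sec:pal} we prove P\'al's theorem as well. We use a largest inscribed triangle instead of a disk, so that the contact points, the inradius bound and the minimization give way to one quadratic inequality. Sections~\ref{sec:90} and~\ref{sec:120} treat $G_4$ and $G_3$, and are not needed for the main theorem.

The theorems are those of~\cite{Pal,JYAT}, and several of our ingredients are also known. The bound on the sum of three widths is Lemma~1 of~\cite{JYAT}, and the sizes of circumscribed triangles are averaged in that paper's treatment of $G_4$. Lemma~\ref{lem:fit} below is a form of Viviani's theorem. Estimating a width by the length of a projected curve is the idea behind Cauchy's perimeter formula, and is familiar from covering curves by boxes~\cite{CK,SW}. Attaching three caps to an inscribed figure is P\'al's idea. The largest inscribed triangle is a standard tool, and it appears with the same three caps in the work of Bartha, Bencs, B\"or\"oczky and Hug~\cite[Section~3]{BBBH} on the Betke--Weil inequality. We have not seen it used to prove P\'al's theorem.

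\medskip
We write $p\cdot q$ for the inner product and $|pq|$ for the distance between $p$ and $q$. Let $u_1=(0,-1)$, and let $u_2$ and $u_3$ be its rotations by $2\pi/3$ and $4\pi/3$, so that $u_1+u_2+u_3=0$. For $b>0$, the set
\[
\triangle_b=\{p\mid p\cdot u_i\le b/3 \text{ for } i=1,2,3\}
\]
is an equilateral triangle of height $b$ and area $b^2\sqrt3/3$. The \emph{width} of a compact set $X$ in the direction of a unit vector $u$ is $w_X(u)=\max_{p\in X}p\cdot u-\min_{p\in X}p\cdot u$. A curve $\gamma\in\ccset$ is parametrized by arc length on $[0,2]$. It is then Lipschitz, hence the integral of its derivative, and $|\gamma'|\le1$ almost everywhere. It need not be simple or convex.

\section{Covering under rotation by 180 degrees}
This section contains the complete proof of the main theorem.

\subsection{The smallest-area covering}
We begin with the statement behind the lower bound. It is proved in Section~\ref{sec:pal}.

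\begin{theorem}[P\'al]\label{thm:pal}
A convex set that contains a unit segment of every direction has area at least $\sqrt3/3$. Equality holds only if its closure is an equilateral triangle of height $1$.
\end{theorem}

\begin{corollary}\label{cor:lower}
No convex $G_2$-covering of $\ccset$ has smaller area than $\triangle_1$. If one has the same area, then its closure is congruent to $\triangle_1$.
\end{corollary}
\begin{proof}
The elements of $G_2$ map each segment to a parallel segment. So such a covering contains a unit segment of every direction, and Theorem~\ref{thm:pal} applies.
\end{proof}

\begin{theorem}[Jung, Yoon, Ahn and Tokuyama]\label{thm:main}
The triangle $\triangle_1$ is a $G_2$-covering of $\ccset$, and it has the least area among all convex $G_2$-coverings of $\ccset$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:cover}
For $\gamma\in\ccset$, let
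\[
h(\gamma)=\sum_{i=1}^3\max_{p\in\gamma}\,p\cdot u_i .
\]
Geometrically, this is the height of the smallest homothetic copy of $\triangle_1$ that contains $\gamma$.

\begin{lemma}\label{lem:fit}
If $h(\gamma)\le b$, then a translate of $\gamma$ lies in $\triangle_b$.
\end{lemma}
\begin{proof}
Translate $\gamma$ so that the first two maxima equal $b/3$. This does not change $h(\gamma)$, because $u_1+u_2+u_3=0$. Hence the third maximum is at most $b/3$.
\end{proof}

\begin{lemma}\label{lem:sum}
Every $\gamma\in\ccset$ satisfies
\[
h(\gamma)+h(-\gamma)\;=\;\sum_{i=1}^3 w_\gamma(u_i)\;\le\;\int_0^2\max_i|\gamma'(\tau)\cdot u_i|\,d\tau\;\le\;2 .
\]
\end{lemma}
\begin{proof}
The equality is the definition of width. Since $\gamma$ is closed, the function $\gamma\cdot u_i$ runs from its minimum to its maximum and back, so
\[
2w_\gamma(u_i)\le\int_0^2|\gamma'(\tau)\cdot u_i|\,d\tau .
\]
When three real numbers have sum zero, the largest of their absolute values is the sum of the other two. Thus
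\[
\sum_{i=1}^3|\gamma'\cdot u_i|=2\max_i|\gamma'\cdot u_i|\le 2
\]
almost everywhere, and summing the previous inequality over $i$ proves the lemma.
\end{proof}

By Lemma~\ref{lem:sum}, $h(\gamma)\le1$ or $h(-\gamma)\le1$. By Lemma~\ref{lem:fit}, a translate of $\gamma$ or of $-\gamma$ lies in $\triangle_1$. Together with Corollary~\ref{cor:lower}, this proves Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:pal}}\label{sec:pal}
Let $K$ be the set and $A$ its area. Since $K$ has interior points, $A$ is infinite if $K$ is unbounded. Taking the closure does not change $A$, so we assume that $K$ is compact. Every width of $K$ is at least $1$.

Let $D$ be a triangle of largest area in $K$, with sides $e_1,e_2,e_3$, semiperimeter $s$ and area $t>0$. The line through a vertex of $D$ parallel to the opposite side supports $K$, since otherwise moving that vertex would enlarge $D$. Hence $K$ lies in the triangle $D^*$ bounded by these three lines. The line of $e_i$ cuts off from $D^*$ a triangle $D_i$ congruent to $D$, and $D,D_1,D_2,D_3$ tile $D^*$. See Figure~\ref{fig:caps}.

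\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\fill[gray!30] (0,0)--(2.1,-0.8)--(4,0)--(3.5,2)--(1.6,3)--(0.05,1.9)--cycle;
\fill[gray!12] (0,0)--(4,0)--(1.6,3)--cycle;
\draw (0,0)--(2.1,-0.8)--(4,0)--(3.5,2)--(1.6,3)--(0.05,1.9)--cycle;
\draw[thick] (0,0)--(4,0)--(1.6,3)--cycle;
\draw[dashed] (2.4,-3)--(5.6,3)--(-2.4,3)--cycle;
\node at (1.85,1) {$D$};
\node at (3.12,1.72) {\small $C_1$};
\node at (0.48,1.7) {\small $C_2$};
\node at (2.1,-0.36) {\small $C_3$};
\node at (4.5,2.4) {$D_1$};
\node at (-1.1,2.4) {$D_2$};
\node at (2.25,-1.8) {$D_3$};
\end{tikzpicture}
\caption{The set $K$ contains the shaded hexagon and lies in the dashed triangle $D^*$.}
\label{fig:caps}
\end{figure}

Let $C_i$ be the possibly degenerate triangle with base $e_i$ whose apex is a point of $K\cap D_i$ farthest from the line of $e_i$. Let $c_i$ be its area, and put $c=c_1+c_2+c_3$. Since $C_i\subseteq K\cap D_i$,
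\begin{equation}\label{eq:caps}
c\le 3t\qquad\text{and}\qquad t+c\le A .
\end{equation}
The heights of $D$ and $C_i$ over $e_i$ add up to the width of $K$ perpendicular to $e_i$, which is at least $1$. So $|e_i|/2\le t+c_i$, and summing over $i$ gives $s\le 3t+c$.

Heron's formula and the inequality of arithmetic and geometric means give $t^2=s\prod_i(s-|e_i|)\le s(s/3)^3$, with equality only if $D$ is equilateral. Using~\eqref{eq:caps} in the last two steps, we obtain
\begin{equation}\label{eq:chain}
3\sqrt3\,t\;\le\;s^2\;\le\;(3t+c)^2\;=\;9t(t+c)-c(3t-c)\;\le\;9t(t+c)\;\le\;9tA .
\end{equation}
Hence $A\ge\sqrt3/3$.

If $A=\sqrt3/3$, then equality holds throughout~\eqref{eq:chain}, so $D$ is equilateral and $c$ is $0$ or $3t$. If $c=3t$, then $C_i=D_i$ for all $i$ and $K=D^*$, contrary to the choice of $D$. Thus $c=0$ and $K=D$, whose height is $1$ because its area is $\sqrt3/3$. This proves Theorem~\ref{thm:pal}.

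\section{Covering under rotation by 90 degrees}\label{sec:90}
Theorem~4 of~\cite{JYAT} is proved there by computing the perimeter of a circumscribed $12$-gon and then unfolding it. It also follows from two applications of Lemma~\ref{lem:sum}.

\begin{theorem}[Jung, Yoon, Ahn and Tokuyama]
For $\beta=\cos(\pi/12)$, the triangle $\triangle_\beta$ is a $G_4$-covering of $\ccset$.
\end{theorem}
\begin{proof}
Let $\rho$ be the rotation by $\pi/2$ about the origin, and let $U=\{\pm u_1,\pm u_2,\pm u_3\}$. For any vector $v$ there are $a\in U$ and $a'\in\rho^{-1}U$ with
\[
\max_i|v\cdot u_i|+\max_i|\rho v\cdot u_i|=v\cdot(a+a').
\]
The angle between $a$ and $a'$ is an odd multiple of $\pi/6$, so $|a+a'|\le2\beta$. Apply Lemma~\ref{lem:sum} to $\gamma$ and to $\rho\gamma$, add the two integral bounds, and take $v=\gamma'(\tau)$. This gives
\[
h(\gamma)+h(-\gamma)+h(\rho\gamma)+h(-\rho\gamma)\le 4\beta .
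\]
One of the four terms is at most $\beta$, and Lemma~\ref{lem:fit} applies.
\end{proof}

\section{Covering under rotation by 120 degrees}\label{sec:120}
Theorem~6 of~\cite{JYAT} concerns the convex region
\[
\Gamma_3=\{(x,y)\mid 0\le y\le 2/3,\ |x|\le(1-y^2)/2\}
\]
of area $46/81$, a truncation of the church window of Bezdek and Connelly~\cite{BC}. Lemma~\ref{lem:sum} chooses the rotation. The translation comes from a reflection and Helly's theorem on the line, both standard tools for translation coverings.

\begin{theorem}[Jung, Yoon, Ahn and Tokuyama]
The region $\Gamma_3$ is a $G_3$-covering of $\ccset$.
\end{theorem}
\begin{proof}
Let $\gamma\in\ccset$. By Lemma~\ref{lem:sum}, $w_\gamma(u_i)\le2/3$ for some $i$. After applying an element of $G_3$, we may assume that $\gamma$ lies in the strip $0\le y\le 2/3$ and meets the $x$-axis at a point $z$. For $p=(x_p,y_p)\in\gamma$, the horizontal shifts that move $p$ into $\Gamma_3$ form a closed interval $I_p$ with center $-x_p$ and radius $(1-y_p^2)/2$. It suffices to show that any two of these intervals meet, for then the supremum of their left endpoints lies in all of them.

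Take $p,q\in\gamma$, and let $\bar q$ be the mirror image of $q$ in the $x$-axis. Put $d=|x_p-x_q|$, $r=|pq|$ and $\bar r=|p\bar q|$. Then $r\ge d$, $\bar r\ge d$, and $r+\bar r\le|pq|+|pz|+|zq|\le2$. Therefore
\[
2d^2+2y_p^2+2y_q^2=r^2+\bar r^2=d^2+(r+\bar r-d)^2-2(r-d)(\bar r-d)\le d^2+(2-d)^2 .
\]
This rearranges to $d\le(1-y_p^2)/2+(1-y_q^2)/2$, so $I_p$ meets $I_q$.
\end{proof}

\section{Conclusion}
The optimality of $\triangle_1$ as a convex $G_2$-covering of $\ccset$ comes down to Lemma~\ref{lem:sum} and the chain~\eqref{eq:chain}. The same lemma yields the $G_4$- and $G_3$-coverings of $\ccset$ found in~\cite{JYAT}. Our area bound uses a unit segment in every direction, which a $G_4$-covering need not contain, so it does not settle the conjecture of~\cite{JYAT} that $\triangle_\beta$ is optimal for $G_4$.

\end{document}
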